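\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\pn}{\medskip\par\noindent}
\newcommand{\Pf}{\noindent{\em Proof}. }
\newcommand{\EPf}{\hbox{}\hfill$\Box$\vspace{.4cm}}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{On the degrees of torus knots of type $(p,q)$, $p<q<2p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p<q<2p$ be coprime. We prove that the torus knot $T(p,q)$ has a polynomial parametrization of degrees $a<b<c$ if and only if $a\ge 2p-1$ and $c\ge 2q-1$. Its polynomial degree is therefore $2q-1$, and its lexicographic degree is $(2p-1,2p,2q-1)$. The minimal parametrizations are given by explicit formulas with two small parameters.
\end{abstract}
{\bf keywords:} polynomial knots, torus knots, lexicographic degree, superbridge index, braids\\
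{\bf Mathematics Subject Classification 2020:} 57K10, 14P25, 14H50, 20F36

\section{Introduction}
A polynomial knot is an embedding $t\mapsto (x(t),y(t),z(t))$ of $\RR$ in $\RR^3$ whose coordinates are polynomials. Adding the point at infinity gives a knot in ${\bf S}^3$, and every knot type arises in this way (Vassiliev \cite{Va}, Shastri \cite{Sh}). The {\em polynomial degree} of a knot is the least possible value of $\max(\deg x,\deg y,\deg z)$. Its {\em lexicographic degree} is the least possible triple $(\deg x,\deg y,\deg z)$ in lexicographic order. The problem of finding minimal degrees goes back to \cite{Va}, and Ranjan and Shukla \cite{RS} raised it for the torus knots $T(p,q)$.

Most exact results concern two-bridge knots. Koseleff and Pecker \cite{KP} found the lexicographic degree of $T(2,q)$ for $q\le7$. With Brugall\'e, they later obtained it for all $T(2,q)$, for generalized twist knots, and for two-bridge knots with at most $11$ crossings \cite{BKP1,BKP2}. Durfee and O'Shea \cite{DO} bounded the polynomial degree from below by classical invariants. Mishra and Raundal \cite{MR} gave parametrizations of degree $7$ of several small knots, among them $T(3,4)$. To our knowledge, the exact polynomial degree has been known for only finitely many knots.

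For $T(p,2p-1)$, Madeti and Mishra \cite{MM1} obtained the lexicographic degree in the form $(2p-1,2p,c)$, leaving $c$ between $2p+1$ and $4p-3$. In \cite{MM2} they announced a formula for all $T(p,q)$, with $c\le 2q-1$, in which the first two degrees are $2p-1$ and the least integer greater than $q$ and prime to $2p-1$. This formula cannot hold in general: it contradicts \cite{KP} for $T(2,7)$, and lemma \ref{bounds} below for $T(5,6)$.

We determine all the possible degrees when $q<2p$.
\pn
{\bf Theorem}. {\it Let $p<q<2p$ be coprime integers, and let $a<b<c$ be integers. The knot $T(p,q)$ has a polynomial parametrization of degrees $(a,b,c)$ if and only if
$$a\ge 2p-1\qquad\hbox{and}\qquad c\ge 2q-1 .$$
Its polynomial degree is $2q-1$, and its lexicographic degree is $(2p-1,2p,2q-1)$.}
\pn
The necessity of the two conditions follows from results of Schubert, Kuiper, and Durfee and O'Shea. Our contribution is a curve that meets both bounds at once. Its projection has degrees $(2p-1,2p)$ and turns $p$ times around the origin. We list its double points, and we check that none is missing by applying B\'ezout's theorem to difference quotients, as in \cite{KP}. The height function is then chosen to produce a conjugate of the torus braid found by Nie \cite{Ni}.

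In the same range of $(p,q)$, the stick number of $T(p,q)$ is $2q$ (Jin \cite{Ji}) and its petal number is $2q-1$ (Nie \cite{Ni}). We end with the parametrizations of $T(3,4)$, $T(3,5)$ and $T(5,7)$.

\section{The necessary conditions}
A knot and its mirror image have the same degrees, so we do not distinguish between them.

Let $\gamma=(x,y,z)$ be a polynomial knot. We use two standard ways of closing it up. If $x^2+y^2$ is not constant, then for large $C$ the part of $\gamma$ where $x^2+y^2\le C$ is an arc, and we join its ends on the cylinder $x^2+y^2=C$. If a linear form $f$ is not constant on $\gamma$, then for large $C$ the part where $|f|\le C$ is an arc, and we join its ends on the boundary of a large box with two faces in the planes $f=\pm C$. In both cases the function used is monotonic on each of the two discarded ends, and the closed curve has the knot type of $\gamma$.

For a polynomial $f$ we put
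$$D_f(s,t)=\frac{f(t)-f(s)}{t-s}\in\RR[s,t].$$
As $D_f(t,t)=f'(t)$, a polynomial map $(x,y,z)$ is an embedding if and only if $D_x$, $D_y$, $D_z$ have no common real zero.

\begin{lemma}\label{stab}
Let $(x,y,z)$ be a polynomial knot, and suppose that the set $Z$ of common real zeros of $D_x$ and $D_y$ is bounded. Fix an integer $m$. If $w$ has degree at most $m$ and small enough coefficients, then $(x,y,z+w)$ is a polynomial knot of the same type.
\end{lemma}
\Pf
The polynomial $D_z$ has no zero on the compact set $Z$. For small $w$, the same is true of $D_z+\lambda D_w$ for all $\lambda\in[0,1]$. The curves $(x,y,z+\lambda w)$ are thus embeddings with a common projection. Closing them up on one cylinder gives an isotopy.
\EPf

The roles of the coordinates may be permuted. The hypothesis holds if $D_x$ and $D_y$ are coprime. It also holds if $x$ or $y$ has odd degree $d$, because the form $(t^d-s^d)/(t-s)$ is then definite.

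The {\em bridge number} ${\rm br}(K)$ is the least number of local maxima of a linear form on a closed curve of type $K$. The {\em superbridge index} ${\rm sb}(K)$ is the least $m$ such that, on some closed curve of type $K$, every non-zero linear form has at most $m$ local maxima. An interval on which the form is constant counts as one point. The next lemma is essentially in \cite{DO}. We include a proof.

\begin{lemma}\label{bounds}
Let $(x,y,z)$ be a polynomial parametrization of a non-trivial knot $K$, and let $d$ be the largest of its degrees. Every non-zero linear combination of $x,y,z$ has degree at least $2\,{\rm br}(K)-1$, and $d\ge 2\,{\rm sb}(K)-1$.
\end{lemma}
\Pf
As $K$ is non-trivial, the curve lies in no plane. So a non-zero combination $f$ has degree $a\ge1$, and it has at most $a-1$ local extrema. If $a$ is even, the ends of the arc $|f|\le C$ lie in one level plane of $f$, and we join them by a segment. If $a$ is odd, we join them by two segments in the planes $f=\pm C$ and a third segment far from the arc. This adds at most two extrema, so $2\,{\rm br}(K)\le a+1$.

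For the second inequality, we may assume that one coordinate has even degree. Indeed, if all three degrees are odd, an affine change gives $\deg x<\deg z=d$, and lemma \ref{stab} allows us to add a small multiple of $t^{d-1}$ to $x$. Then $K$ is represented by an arc of the curve together with a single segment. A non-zero linear form divides the arc into at most $d$ monotonic pieces, and the segment is one more piece. It has therefore at most $(d+1)/2$ local maxima.
\EPf

For coprime integers $2\le p<q$, Schubert \cite{Sc} proved that ${\rm br}(T(p,q))=p$, and Kuiper \cite{Ku} proved that ${\rm sb}(T(p,q))=\min(2p,q)$.

\begin{lemma}\label{low}
Let $p<q<2p$ be coprime, and let $(x,y,z)$ be a polynomial parametrization of $T(p,q)$. All three degrees are at least $2p-1$, the largest is at least $2q-1$, and
$$(\deg x,\deg y,\deg z)\ge(2p-1,2p,2q-1)$$
in lexicographic order.
\end{lemma}
\Pf
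The first two assertions follow from lemma \ref{bounds}. Suppose that $\deg x=2p-1$. Then $\deg y\ge 2p$, since otherwise a combination of $x$ and $y$ would have degree less than $2p-1$. If also $\deg y=2p$, then both degrees are less than $2q-1$, so $\deg z\ge 2q-1$.
\EPf

\section{Proof of the main result}
\subsection{Braids and a plane curve}
The strands of a braid occupy positions $1,\dots,p$, and words are read from left to right. In the generator $\sigma_i$, the strand going from position $i+1$ to position $i$ passes over the other one.

\begin{definition}
For $2\le l\le p$, let
$$E_l=\sigma_{l-1}\cdots\sigma_1,\qquad \bar E_l=\sigma_{l-1}^{-1}\cdots\sigma_1^{-1},\qquad
U_l=\sigma_{l-1}\cdots\sigma_1\,\sigma_1\cdots\sigma_{l-1}.$$
Let $\delta=\sigma_1\cdots\sigma_{p-1}$. Let $\Delta=E_2E_3\cdots E_p$ be the positive half-twist, and let $\Delta'$ be the positive half-twist on the positions $2,\dots,p$.
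\end{definition}

In $U_l$, the strand in position $l$ turns once around the preceding ones. So $U_l$ commutes with $\sigma_1,\dots,\sigma_{l-2}$, and the $U_l$ commute with each other. We recall that $\Delta^2$ is central and that
\begin{equation}\label{rel}
\bar E_l=U_l^{-1}E_l,\qquad \Delta^2=U_2\cdots U_p,\qquad \Delta=\Delta'\delta .
\end{equation}

\begin{remark}\label{layer}
{\rm Consider a braid diagram in which any two strands cross exactly once. Multiple crossings are allowed. Suppose that, for each $l\ge2$, the strand starting at position $l$ passes either over all the strands starting at positions $1,\dots,l-1$, or under all of them. Put $u_l=0$ in the first case and $u_l=1$ in the second. Then the braid is
\begin{equation}\label{lay}
U_2^{-u_2}\cdots U_p^{-u_p}\,\Delta .
\end{equation}
Indeed, the crossings do not change if we put the first strand at height $0$ and the $l$-th at height $(-1)^{u_l}\,l$. The strands then lie in distinct parallel planes, where they can be moved independently. So the braid is the product, for $l=2,\dots,p$, of $E_l$ if $u_l=0$ and of $\bar E_l$ if $u_l=1$. Now (\ref{lay}) follows from (\ref{rel}).}
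\end{remark}

Let $n=2p-1$, and let $t_1<\dots<t_n$ be real numbers. They divide $\RR$ into open intervals $I_0,\dots,I_n$, numbered from left to right. Let $P(t)=\prod_{j=1}^n(t-t_j)$, and let $L$ be the polynomial of degree less than $n$ such that $L(t_j)=(-1)^j$. We consider the plane curve
\begin{equation}\label{plane}
x=P(t),\qquad y=t\,P(t)+\varepsilon L(t),
\end{equation}
whose degrees are $(2p-1,2p)$. A {\em double pair} is a pair of real numbers $s<t$ having the same image. The construction rests on two lemmas, whose proofs are postponed to section \ref{AB}.
\pn
{\bf Lemma A.} {\it For small enough $\varepsilon>0$, the curve (\ref{plane}) has the following properties.
\begin{enumerate}
\item We have $xy'-yx'>0$ on $\RR$. On $I_j$, the sign of $x$ is $(-1)^{j+1}$, and $y/x$ increases from $-\infty$ to $+\infty$.
\item The double pairs are indexed by the pairs $1\le i<j\le n$. The pair $(s,t)$ of index $(i,j)$ tends to $(t_i,t_j)$ as $\varepsilon\to0$, and its two branches are transverse. If $j-i$ is even, then $(s,t)=(t_i,t_j)$. If $j-i$ is odd, then $s\in I_{i-1}$ and $t\in I_j$.
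\item If $m$ is close enough to $-\infty$, the images of $I_0,I_1,\dots,I_n$ meet the line $y=mx$ at strictly decreasing distances from the origin.
\end{enumerate}}
\pn
{\bf Lemma B.} {\it Let $2\le p<q$ be coprime, and put
$$e_l=\lfloor lq/p\rfloor-\lfloor (l-1)q/p\rfloor,\qquad 1\le l\le p .$$
The closure of the braid $U_2^{e_2}\cdots U_p^{e_p}\,\delta^{-1}$ is $T(p,q)$.}
\pn
Lemma B is a form of the conjugacy used by Nie \cite{Ni} to build petal diagrams of torus knots. For $\varepsilon=0$, the curve (\ref{plane}) is itself an open version of the petal projections of \cite{Ad}.

\subsection{Proof of the theorem}
\Pf
By lemma \ref{low}, it remains to construct the parametrizations. We begin with the degrees $(2p-1,2p,2q-1)$.
\pn
$\rhd$ {\bf The height function.}
Since $1<q/p<2$, each $e_l$ is $1$ or $2$, with $e_1=1$ and $e_p=2$. Their sum is $q$, so exactly $q-p$ of them are equal to $2$. The set
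$$J=\{\,2l-2,\ 2l-1\ :\ e_l=2\,\}\setminus\{2p-1\}$$
has therefore $2(q-p)-1$ elements. We take $t_j=4^j$ in (\ref{plane}), and we put
\begin{equation}\label{height}
G(t)=-t\prod_{i\in J}\Bigl(1-\frac{t}{2\cdot4^{i}}\Bigr),\qquad z=G(t)P(t)-\eta\,t ,
\end{equation}
where $\eta>0$. We have $\deg G=2(q-p)$, so $\deg z=2q-1$.

The factor of index $i$ is negative at $t_j$ exactly when $i<j$. The number of such $i\in J$ is odd exactly when $j=2l-1$ with $e_l=2$. Hence
\begin{equation}\label{sign}
G(t_j)>0\ \hbox{ if } j=2l-1 \hbox{ and } e_l=2,\qquad G(t_j)<0\ \hbox{ otherwise.}
\end{equation}
Let us check that
\begin{equation}\label{grow}
|G(t_1)|<|G(t_2)|<\dots<|G(t_n)| .
\end{equation}
When we pass from $t_j$ to $t_{j+1}$, the factor $t$ is multiplied by $4$. The factors of index $i\le j$ increase in absolute value. The factor of index $i=j+k$, $k\ge1$, is multiplied by
$$r_k=\frac{1-2^{1-2k}}{1-2^{-1-2k}}\in\ ]0,1[ .$$
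The product of all the $r_k$, $k\ge1$, telescopes to $1/2$. So $|G(t_{j+1})|\ge2\,|G(t_j)|$.
\pn
$\rhd$ {\bf The crossings.}
Let $(s,t)$ be the double pair of index $(i,j)$. As $P(s)=P(t)$, we have
$$z(t)-z(s)=P(t)\bigl(G(t)-G(s)\bigr)-\eta\,(t-s).$$
If $j-i$ is even, then $P(t)=0$ and this difference is negative.

Suppose that $j-i$ is odd. Then $P(t)$ has the sign $(-1)^{j+1}$. By (\ref{grow}) and lemma A, we can fix $\varepsilon$ so small that $G(t)-G(s)$ has the sign of $G(t_j)$ for all these pairs. We then fix $\eta$ so small that $z(t)-z(s)$ has the sign of $(-1)^{j+1}G(t_j)$. Using (\ref{sign}), we obtain the following rules.
\begin{itemize}
\item[(i)] If $j-i$ is even, the branch of $s$ is on top.
\item[(ii)] If $j$ is even and $i$ is odd, the branch of $t$ is on top.
\item[(iii)] If $j=2l-1$ and $i$ is even, the branch of $t$ is on top when $e_l=2$, and below when $e_l=1$.
\end{itemize}
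In particular, $z$ separates all the double pairs. The plane curve is an immersion by lemma A, so $(x,y,z)$ is a polynomial knot.
\pn
$\rhd$ {\bf The braid.}
By lemma A, the projection turns counterclockwise around the origin. The $p$ arcs $I_0,I_2,\dots,I_{n-1}$ each make a half-turn in the half-plane $x<0$. The $p$ arcs $I_1,I_3,\dots,I_n$ each make a half-turn in the half-plane $x>0$. At both ends of the curve, the polar angle tends to that of the positive $y$-axis. We cut the curve on a large cylinder, and we join the end of $I_n$ to the beginning of $I_0$ by a counterclockwise arc of small angle. This gives a closed braid with $p$ strands around the $z$-axis.

On each ray from the origin, we number the strands from the outermost to the innermost. By the third part of lemma A, the arcs $I_{2l-2}$ and $I_{2l-1}$ start at position $l$ in their respective half-planes. By the second part, two arcs in the same half-plane cross exactly once, so $I_{2l-2}$ and $I_{2l-1}$ end at position $p+1-l$. We read the braid in four pieces with the help of remark \ref{layer}.
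\begin{itemize}
\item In the half-plane $x<0$, rule (ii) says that $I_{2l-2}$ passes over all the arcs of smaller index. This piece is $\Delta$.
\item The $p$ branches of $t_1,t_3,\dots,t_n$ meet at the point $(0,-\varepsilon)$. The branch of $t_{2l-1}$ arrives at position $p+1-l$. By rule (i), of two branches, the one arriving at the higher position is on top. This piece is $\Delta$.
\item In the half-plane $x>0$, rule (iii) gives $u_l=2-e_l$. This piece is $U_2^{e_2-2}\cdots U_p^{e_p-2}\Delta$.
\item The $p-1$ branches of $t_2,t_4,\dots,t_{n-1}$ meet at the point $(0,\varepsilon)$, while the closing arc stays at position $1$. The branch of $t_{2l}$ arrives at position $p+1-l$. By rule (i), this piece is $\Delta'$.
\end{itemize}
By (\ref{rel}), the product of the four pieces is
$$\Delta^2\,\prod_{l=2}^pU_l^{e_l-2}\;\Delta\,\Delta'
=\Delta^4\prod_{l=2}^pU_l^{e_l-2}\;\delta^{-1}
=\prod_{l=2}^pU_l^{e_l}\;\delta^{-1}.$$
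Lemma B shows that our knot is $T(p,q)$. Together with lemma \ref{low}, this gives the polynomial degree and the lexicographic degree.
\pn
$\rhd$ {\bf The other degrees.}
Let $a<b<c$ with $a\ge2p-1$ and $c\ge2q-1$. Then $b\ge2p$. We raise the three degrees one after the other.

Let $F\in\RR[s,t]$ be non-zero and let $m\ge1$. Among the polynomials $f$ of degree at most $m$, those for which $D_f$ is divisible by a given irreducible factor of $F$ form a linear subspace. This subspace is proper, because $D_t=1$. So the polynomials $f$ of degree exactly $m$ with $D_f$ prime to $F$ are dense.

Our polynomial $x$ has odd degree. By lemma \ref{stab}, we can replace $z$ by a nearby polynomial $\tilde z$ of degree $c$, and then $y$ by a nearby polynomial $\tilde y$ of degree $b$ with $D_{\tilde y}$ prime to $D_{\tilde z}$. A last application of lemma \ref{stab} replaces $x$ by a nearby polynomial of degree $a$. None of these steps changes the knot type.
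\EPf

\subsection{Proof of lemmas A and B}\label{AB}
{\bf Proof of lemma A}.\\
As $n$ is odd, $P$ has the sign $(-1)^{j+1}$ on $I_j$, and $P'(t_j)$ has the same sign. Expanding $L/P$ in partial fractions, we get
$$\frac yx=t-\varepsilon\sum_{j=1}^n\frac1{|P'(t_j)|\,(t-t_j)} .$$
This function has a positive derivative, and it goes from $-\infty$ to $+\infty$ on each $I_j$. So $xy'-yx'>0$ on the $I_j$. At $t_j$ we have $xy'-yx'=\varepsilon|P'(t_j)|>0$. This proves the first part.

Near $t_j$ we can write $t=\tau_j(x)$, where $\tau_j$ is analytic and $\tau_j(0)=t_j$. The corresponding branch is the graph of
$$y_j(x,\varepsilon)=x\,\tau_j(x)+\varepsilon L(\tau_j(x)).$$
For $i<j$, the function $F=y_j-y_i$ satisfies
$$F(0,\varepsilon)=\varepsilon\bigl((-1)^j-(-1)^i\bigr),\qquad \frac{\partial F}{\partial x}(0,0)=t_j-t_i>0 .$$
By the implicit function theorem, for small $\varepsilon$ it has a unique root $x_{ij}$ near $0$. This root is simple and tends to $0$ with $\varepsilon$. It gives a double pair $(\tau_i(x_{ij}),\tau_j(x_{ij}))$ with transverse branches. If $j-i$ is even, then $x_{ij}=0$. If $j-i$ is odd, then $x_{ij}$ has the sign $(-1)^{j+1}=(-1)^i$, so the two parameters lie in $I_{i-1}$ and $I_j$.

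Counting both orders, we have found $n(n-1)$ common zeros of $D_x$ and $D_y$. These polynomials have degrees $n-1$ and $n$. They are coprime, because their leading forms $(t^n-s^n)/(t-s)$ and $(t^{n+1}-s^{n+1})/(t-s)$ are coprime. By B\'ezout's theorem they have no other common zero. This proves the second part.

Finally, let $m_j=\frac{\partial y_j}{\partial x}(0,\varepsilon)=t_j+O(\varepsilon)$, and take $\varepsilon$ so small that $m_1<\dots<m_n$. For $j\ge1$, the point of $I_j$ where $y/x=m$ tends to $t_j$ as $m\to-\infty$. At this point
$$m=\frac{(-1)^j\varepsilon}{x}+m_j+O(x),\qquad\hbox{so}\qquad \frac{\varepsilon}{|x|}=m_j-m+o(1).$$
On $I_0$, the point where $y/x=m$ tends to $-\infty$, so $\varepsilon/|x|\to0$. Thus, for $m$ close to $-\infty$, the value of $\varepsilon/|x|$ increases strictly with $j=0,\dots,n$.
\EPf
\pn
{\bf Proof of lemma B}.\\
We view a braid as a loop of $p$-point subsets of the complex plane. The real part gives the position and the imaginary part gives the height, so $\sigma_i$ is a counterclockwise half-turn. Freely homotopic loops have isotopic closures.

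Let $\rho>0$ and $\varphi$ be continuous real functions on $[0,p]$, with $\varphi(0)=0$ and $\varphi(p)=q$. Put $w(u)=\rho(u)\exp(2\pi\sqrt{-1}\,\varphi(u))$, and consider the following motion in two stages.
\begin{itemize}
\item First, the points are $w(v),w(1+v),\dots,w(p-1+v)$, where $v$ goes from $0$ to $1$.
\item Then $w(1),\dots,w(p-1)$ stay fixed, while the last point goes from $w(p)=\rho(p)$ to $w(0)=\rho(0)$ along the real axis.
\end{itemize}
No collision occurs in the first stage if $\varphi(u)=qu/p$, since $p$ and $q$ are coprime. Nor does one occur if $\rho$ is strictly increasing. No collision occurs in the second stage if $\varphi(1),\dots,\varphi(p-1)$ are not integers.

For $\rho=1$ and $\varphi(u)=qu/p$, the loop rotates a regular $p$-gon through the angle $2\pi q/p$, and its closure is $T(p,q)$. We deform $\rho$ linearly into $1+u$. We then deform $\varphi$ linearly into the function that is affine on each $[l-1,l]$, has the same values at $0$ and $p$, and satisfies
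$$\varphi(l)=\lfloor lq/p\rfloor+\kappa,\qquad 1\le l\le p-1,$$
where $\kappa>0$ is small. During this deformation, $\varphi(l)$ stays strictly between two consecutive integers. So neither deformation creates a collision.

In the first stage of the final loop, the $l$-th point goes from a position close to $l$ to a position close to $l+1$, and makes $e_l$ turns around the origin. The moduli of the points remain in the same order, so the turns can be made one point at a time. This stage is therefore $U_2^{e_2}\cdots U_p^{e_p}$. In the second stage, the last point moves to the first position. It passes under all the others, whose imaginary parts are positive. This stage is $\sigma_{p-1}^{-1}\cdots\sigma_1^{-1}=\delta^{-1}$.
\EPf

\section{Parametrized models of $T(3,4)$, $T(3,5)$ and $T(5,7)$}
In each example $P(t)=\prod_{j=1}^{2p-1}(t-4^j)$, and
$$x=P,\qquad y=tP+\varepsilon L,\qquad z=GP-\eta t,\qquad 0<\eta\ll\varepsilon\ll1 .$$
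The projection depends only on $p$. The integer $q$ enters through the roots of $G$.

\subsection{Parametrization of $T(3,4)$}
Here $(e_1,e_2,e_3)=(1,1,2)$ and $J=\{4\}$, so
$$G(t)=-t\,(1-t/2^{9}).$$
The braid is $U_2U_3^2\delta^{-1}=\Delta^2\sigma_2\sigma_1=(\sigma_2\sigma_1)^4$. The degrees are $(5,6,7)$.

\subsection{Parametrization of $T(3,5)$}
Here $(e_1,e_2,e_3)=(1,2,2)$ and $J=\{2,3,4\}$, so
$$G(t)=-t\,(1-t/2^{5})(1-t/2^{7})(1-t/2^{9}).$$
The braid is $U_2^2U_3^2\delta^{-1}=\Delta^4\delta^{-1}=\delta^5$. The degrees are $(5,6,9)$.

\subsection{Parametrization of $T(5,7)$}
Here $(e_1,\dots,e_5)=(1,1,2,1,2)$ and $J=\{4,5,8\}$, so
$$G(t)=-t\,(1-t/2^{9})(1-t/2^{11})(1-t/2^{17}).$$
The braid is $\Delta^2U_3\,\sigma_4\sigma_3\sigma_2\sigma_1$. The degrees are $(9,10,13)$. The projection has $36$ double pairs, although the crossing number of the knot is $28$.

\section*{Conclusion}
For $p<q<2p$, the bridge number and the superbridge index are the only obstructions to a parametrization of $T(p,q)$ of given degrees $a<b<c$. In particular, every odd integer $2p+1\ge5$ is the polynomial degree of a knot, namely $T(p,p+1)$.

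We do not determine the minimal degrees for $q>2p$. Our projection cannot serve in that range: it has $(p-1)(2p-1)$ double pairs, while the crossing number of $T(p,q)$ is $(p-1)q$ \cite{Mu}.

\begin{thebibliography}{BKP2}
\bibitem[Ad]{Ad} C. Adams et al., {\em Knot projections with a single multi-crossing}, J. Knot Theory Ramifications 24 (2015).
\bibitem[BKP1]{BKP1} E. Brugall\'e, P.-V. Koseleff, D. Pecker, {\em On the lexicographic degree of two-bridge knots}, J. Knot Theory Ramifications 25 (2016).
\bibitem[BKP2]{BKP2} E. Brugall\'e, P.-V. Koseleff, D. Pecker, {\em The lexicographic degree of the first two-bridge knots}, Ann. Fac. Sci. Toulouse Math. 29 (2020).
\bibitem[DO]{DO} A. Durfee, D. O'Shea, {\em Polynomial knots}, arXiv:math/0612803.
\bibitem[Ji]{Ji} G. T. Jin, {\em Polygon indices and superbridge indices of torus knots and links}, J. Knot Theory Ramifications 6 (1997).
\bibitem[KP]{KP} P.-V. Koseleff, D. Pecker, {\em On polynomial torus knots}, J. Knot Theory Ramifications 17 (2008).
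\bibitem[Ku]{Ku} N. H. Kuiper, {\em A new knot invariant}, Math. Ann. 278 (1987).
\bibitem[MM1]{MM1} P. Madeti, R. Mishra, {\em Minimal degree sequence for torus knots of type $(p,2p-1)$}, J. Knot Theory Ramifications 15 (2006).
\bibitem[MM2]{MM2} P. Madeti, R. Mishra, {\em Minimal degree sequence for torus knots of type $(p,q)$}, J. Knot Theory Ramifications 18 (2009).
\bibitem[MR]{MR} R. Mishra, H. Raundal, {\em Spaces of polynomial knots in low degree}, J. Knot Theory Ramifications 24 (2015).
\bibitem[Mu]{Mu} K. Murasugi, {\em On the braid index of alternating links}, Trans. Amer. Math. Soc. 326 (1991).
\bibitem[Ni]{Ni} Z. Nie, {\em Petal diagram from simple braids}, arXiv preprint (2023).
\bibitem[RS]{RS} A. Ranjan, R. Shukla, {\em On polynomial representation of torus knots}, J. Knot Theory Ramifications 5 (1996).
\bibitem[Sc]{Sc} H. Schubert, {\em \"Uber eine numerische Knoteninvariante}, Math. Z. 61 (1954).
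\bibitem[Sh]{Sh} A. R. Shastri, {\em Polynomial representations of knots}, T\^ohoku Math. J. 44 (1992).
\bibitem[Va]{Va} V. A. Vassiliev, {\em Cohomology of knot spaces}, in Theory of singularities and its applications, Adv. Soviet Math. 1, Amer. Math. Soc. (1990).
\end{thebibliography}

\end{document}
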